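\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calT}{\mathcal{T}}

\title{Four-manifolds with bounded shadow-complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koda, Martelli, and Naoe proved that the closed oriented smooth 4-manifolds with connected shadow complexity $c^*\leq 1$ are generated by finitely many blocks glued along $S^2\times S^1$, plus complex projective planes. They asked whether finitely many blocks suffice for every bound $c^*\leq n$.

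We characterise the manifolds with $c^*\leq n$ for every $n$. They are assembled along lens spaces from a set of blocks that has only finitely many members with any given boundary, and that is finite up to cobordisms carrying local circle actions. It follows that the question has a positive answer, for all $n$, among aspherical manifolds and homology spheres. We show that in general the answer is negative for every $n\geq 7$. We also prove that $c^*\geq b_2^+-2$ for simply connected manifolds with a non-zero Seiberg--Witten invariant.
\end{abstract}

\maketitle

\section{Introduction}

A complexity arranges the closed smooth 4-manifolds into an increasing sequence of families, and the first task is to describe each family. We consider the \emph{connected shadow complexity} $c^*$ of Koda, Martelli, and Naoe \cite{KMN}, a variation of the complexity that Costantino \cite{Co} defined using Turaev's shadows \cite{Tu}.

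Two families have been described so far: the case $c^*=0$ in \cite{Ma0} and the case $c^*\leq 1$ in \cite{KMN}. In both, the manifolds are obtained by gluing copies of finitely many blocks along $S^2\times S^1$ and then adding complex projective planes. Whether finitely many blocks suffice for every bound $c^*\leq n$ is left open in \cite[Section 2.5]{KMN}.

We give here a characterisation that holds for every $n$, stated as Theorem \ref{main:teo}, and we answer that question. All manifolds are smooth and oriented, and closed 4-manifolds are connected.

\subsection{Outline}
A shadow with $c^*\leq n$ can be cut along circles into pieces of finitely many types. Our starting point is that this cut always extends to the whole 4-manifold, provided that we cut along arbitrary \emph{lens spaces} and not only along $S^2\times S^1$. We call the resulting parts \emph{lens blocks}.

The finiteness found in complexity one persists in two forms. For each $n$ there are only finitely many lens blocks with a given boundary, and all of them reduce to a finite list once we remove some standard cobordisms built from 3-dimensional graph manifolds. In particular, finitely many blocks bounded by copies of $S^2\times S^1$ do generate all the aspherical manifolds and all the homology spheres with $c^*\leq n$.

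On the other hand, lens spaces cannot be avoided. We exhibit a sequence of manifolds with $c^*\leq 7$ that no finite set of blocks bounded by copies of $S^2\times S^1$ can generate. The obstruction lies in $H_3(\Z/3)$.

Finally, lens spaces have positive scalar curvature, so the decomposition interacts well with gauge theory. This produces simply connected manifolds of arbitrarily large complexity.

\subsection{Earlier work}
We borrow two ideas. The first is to study the tori lying above the cutting circles through their compressing discs, as in \cite{Ma0} and \cite[Section 7]{KMN}. Our Lemma \ref{order:lemma} refines the lemma of \cite[Section 7.3]{KMN}, and we use it to cut the 3- and 4-handles. The second is to control infinite sequences of Dehn fillings by twisting along discs and annuli. Martelli \cite{Ma} used it to prove that finitely many closed manifolds have a \emph{special} shadow with at most $n$ vertices.

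The manifolds of large complexity found in \cite[Section 4.5]{KMN} are detected by their fundamental groups. The lower bounds of Naoe \cite{Na} and Naoe--Ogawa \cite{NO} concern the special and the weighted complexities, which dominate $c^*$ and so do not bound it from below. Numbered references to \cite{KMN} and \cite{Ma} follow the arXiv versions.

\section{Main results}

\subsection{Shadows and blocks}
We use the terminology of \cite{KMN}. A \emph{shadow} of a closed 4-manifold $M$ is a locally flat simple polyhedron $X\subset M$ without boundary, such that $M$ is a regular neighbourhood $N(X)$ plus 3- and 4-handles. The number $c^*(X)$ is the largest number of vertices in a connected component of the singular set of $X$, and $c^*(M)$ is its minimum over all shadows of $M$.

A simple polyhedron $Z$ with boundary, equipped with gleams, is a \emph{shadow with boundary}. It has a thickening $N(Z)$, and $\partial N(Z)$ consists of one \emph{vertical} solid torus above each component of $\partial Z$ and of the remaining \emph{horizontal} part \cite[Section 3]{CT}.

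A \emph{block} is a compact 4-manifold bounded by copies of $S^2\times S^1$. A set of blocks \emph{generates} the closed manifolds obtained by gluing copies of its elements along their boundary components. The main theorem of \cite{KMN} says that $c^*(M)\leq 1$ if and only if $M=M'\#_h\CP^2$, with $h\in\Z$ and $M'$ generated by an explicit set of 20 blocks.

\subsection{Lens blocks}
A \emph{lens space} is a union of two solid tori along their boundaries. Its \emph{order} is the distance, that is the geometric intersection number, of the two meridians. Thus $S^2\times S^1$ has order 0 and $S^3$ has order 1.

A \emph{1-handlebody} is a compact 4-manifold, possibly disconnected, made of 0- and 1-handles. A closed 3-manifold is \emph{standard} if it bounds a 1-handlebody, that is if each component is some $\#_h(S^2\times S^1)$ with $h\geq 0$. By Laudenbach and Po\'enaru \cite{LP}, every diffeomorphism between the boundaries of two 1-handlebodies extends to the interiors.

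\begin{defn}
A \emph{marked manifold} $(W,Y)$ consists of a compact 4-manifold $W$ and a compact 3-manifold $Y\subset\partial W$ bounded by tori $T_1,\ldots,T_r$, such that each $T_i$ bounds a solid torus $V_i\subset \partial W$ with interior disjoint from $Y$. We denote by $\mu_i$ the meridian of $V_i$.

Let $\alpha=(\alpha_1,\ldots,\alpha_r)$ be slopes such that the Dehn filling $Y(\alpha)=Y\cup S_1\cup\cdots\cup S_r$ is standard, and let $H$ be the 1-handlebody that it bounds. We set
$$B(W,Y,\alpha)=W\cup_Y H.$$
\end{defn}

Each $T_i$ contributes the lens space $V_i\cup S_i$ to the boundary of this manifold. If $W=N(Z)$ and $Y$ is its horizontal boundary, we write $B(Z,\alpha)$ and call it a \emph{lens block}.

A \emph{piece} is a disc, an annulus, a pair of pants, a M\"obius strip, or the regular neighbourhood of a connected component of the singular set in a simple polyhedron. Every region of a piece meets the boundary, so the gleams only affect the framings of the vertical solid tori. Hence the pieces with at most $n$ vertices give finitely many marked manifolds. We define
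$$\calL_n=\big\{B(Z,\alpha)\ \big|\ Z \text{ is a piece with at most $n$ vertices}\big\}.$$

\begin{example}
With $\alpha=\mu$ we get the double of $N(Z)$ along its horizontal boundary. The blocks $M_1^1,\ldots,M_{11}^1$ of \cite{KMN} arise in this way. If $Z$ is an annulus and the two slopes are equal, we get $L\times[0,1]$ for a lens space $L$.
\end{example}

An \emph{assembling} of lens blocks is a closed 4-manifold obtained by gluing their boundary components in pairs, through orientation-reversing diffeomorphisms that match the solid tori $V$ with each other, and hence also the solid tori $S$.

\begin{defn}
An assembling is \emph{$n$-admissible} if the glued lens spaces of order greater than $n+1$ can be numbered $L_1,\ldots,L_k$ so that each $L_j$ has a side with the following property. Let $B(Z,\alpha)$ be the lens block on that side and $Y$ the horizontal boundary of $N(Z)$. Fill along $\alpha$ all the tori of $\partial Y$ that do not lie in $L_j,\ldots,L_k$. Then the slope of $\alpha$ lying in that side of $L_j$ bounds a disc in the filled manifold.
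\end{defn}

The condition is void when all the orders are at most $n+1$.

\subsection{Arbitrary complexity}
Given a 3-manifold $Y$ bounded by tori and two systems of slopes $\mu$ and $\alpha$, we set
$$K(Y,\mu,\alpha)=\big(Y(\mu)\times[0,1]\big)\cup\big(Y\times[1,2]\big)\cup\big(Y(\alpha)\times[2,3]\big).$$
Its boundary consists of $Y(\mu)$, $Y(\alpha)$, and some lens spaces. We call it a \emph{graph cobordism} if $Y$ is a graph manifold, possibly reducible or disconnected. In that case the circle actions on the Seifert parts of $Y$ extend to local circle actions on $K(Y,\mu,\alpha)$.

\begin{teo}\label{main:teo}
The following hold for every $n\geq 0$.
\begin{enumerate}
\item A closed 4-manifold $M$ has $c^*(M)\leq n$ if and only if it is an $n$-admissible assembling of elements of $\calL_n$.
\item For every $p$, the set $\calL_n$ contains up to diffeomorphism only finitely many lens blocks whose boundary components all have order at most $p$.
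\item There is a finite set $\calF_n$ of compact 4-manifolds such that every closed $M$ with $c^*(M)\leq n$ is obtained by gluing copies of elements of $\calF_n$ and graph cobordisms $K(Y,\mu,\alpha)$ along boundary components. The pairs $(Y,\mu)$ also belong to a finite set that depends only on $n$.
\end{enumerate}
\end{teo}

When $n=1$ the lens spaces that can be glued freely are $S^2\times S^1$, $S^3$, and $\RP^3$. Closing up $\RP^3\times[0,1]$ we recover $\RP^3\times S^1$, the manifold responsible for the additional block $M_{12}^1$ of \cite{KMN}.

\subsection{Finitely many blocks}
The question of \cite{KMN} has a positive answer in the absence of lens spaces.

\begin{cor}\label{finite:cor}
For every $n$ there is a finite set of blocks that generates every closed $M$ with $c^*(M)\leq n$ containing no embedded lens space of order $\geq 2$.

No such lens space exists if $M$ is an integral homology sphere, or if $\pi_1(M)$ is torsion-free and $\pi_2(M)=0$. In particular this applies to aspherical manifolds.
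\end{cor}

In general the answer is negative.

\begin{teo}\label{no:teo}
There are closed 4-manifolds $M(k)$, $k\geq 1$, with $c^*(M(k))\leq 7$ and the following property. Let $P$ be any closed simply connected 4-manifold. However we cut $M(k)\# P$ along disjoint copies of $S^2\times S^1$, one of the parts has $b_1\geq 2k+1$.

Hence if $n\geq 7$ no finite set of blocks generates all the closed manifolds with $c^*\leq n$, even up to connected sums with $\CP^2$ and $\overline{\CP}{}^2$.
\end{teo}

\subsection{Simply connected manifolds}

\begin{teo}\label{SW:teo}
Let $M$ be a closed simply connected 4-manifold with $b_2^+(M)\geq 2$ and a non-zero Seiberg--Witten invariant. Then
$$c^*(M)\geq b_2^+(M)-2.$$
\end{teo}

For instance, the elliptic surface $E(m)$ with $m\geq 2$ is K\"ahler and has $b_2^+=2m-1$, so $c^*(E(m))\geq 2m-3$. The same bounds hold for Costantino's complexity $c\geq c^*$.

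\subsection{Conclusions}
Theorem \ref{main:teo} holds in every complexity, but it does not list the blocks. For $n\leq 1$ the explicit lists of \cite{Ma0,KMN} remain more precise. We do not know whether finitely many blocks suffice when $2\leq n\leq 6$. Nor do we know whether finitely many \emph{lens} blocks suffice for every $n$.

\subsection{Structure of the paper}
The two implications of Theorem \ref{main:teo}-(1) are proved in Sections \ref{constructive:section} and \ref{tori:section}. Section \ref{fillings:section} contains the finiteness statements and Corollary \ref{finite:cor}. Theorems \ref{no:teo} and \ref{SW:teo} are proved in Sections \ref{seven:section} and \ref{SW:section}.

\section{The constructive part}\label{constructive:section}

\subsection{Handles}
By inserting collars we can write
\begin{equation}\label{three:eqn}
B(W,Y,\alpha)=W\cup K(Y,\mu,\alpha)\cup H.
\end{equation}
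Each $S_i\times[2,3]$ consists of a 2-handle attached along $\alpha_i$ and a 3-handle, while $H$ is attached along its whole boundary. Therefore $B(W,Y,\alpha)$ is obtained from $W$ by adding one 2-handle along each $\alpha_i$, and then 3- and 4-handles.

\begin{lemma}\label{cancel:lemma}
Let $H'$ be a 1-handlebody and $S^+,S^-\subset\partial H'$ be disjoint solid tori. Suppose that the meridian of $S^+$ bounds a disc in $\partial H'\setminus{\rm int}(S^+\cup S^-)$. Then gluing $S^+$ to $S^-$ by an orientation-reversing diffeomorphism gives a 1-handlebody.
\end{lemma}

\begin{proof}
A regular neighbourhood of the union of $S^+$ and the disc is a punctured $S^2\times S^1$. It misses $S^-$ and contains $S^+$ as $D^2\times S^1$. So $\partial H'$ is the connected sum of this $S^2\times S^1$ with a manifold that is standard, by uniqueness of prime decompositions.

By \cite{LP} we get $H'=H''\natural(D^3\times S^1)$ for a 1-handlebody $H''$, with $S^-$ in the first summand and $S^+$ in the second. The second summand is a product $S^+\times[0,1]$, so after the gluing it is absorbed by $H''$ as a collar. What remains is $H''$ plus the 1-handle of the boundary connected sum.
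\end{proof}

\subsection{Shadows of assemblings}
The next proposition contains one implication of Theorem \ref{main:teo}-(1). The polyhedra $Z_v$ need not be pieces.

\begin{prop}\label{constructive:prop}
Let $M$ be an $n$-admissible assembling of lens blocks $B(Z_v,\alpha_v)$ with $c^*(Z_v)\leq n$ for all $v$. Then $c^*(M)\leq n$.
\end{prop}

\begin{proof}
Write $B(Z_v,\alpha_v)=W_v\cup H_v$. After an isotopy, the gluing maps preserve the disc fibrations of the vertical solid tori. Then $X=\bigcup Z_v$ is a simple polyhedron without boundary, with $c^*(X)\leq n$ and $N(X)=\bigcup W_v$. The rest of $M$ is the union of the $H_v$ along the solid tori $S$.

Consider a glued lens space $V\cup S$ of order $p\leq n+1$. A thickened meridian disc of $S$ is a 2-handle attached to $N(X)$ along the slope $\alpha\subset\partial V$. Let $N'$ be the union of $N(X)$ and of all these 2-handles.

The closure of $M\setminus N'$ is obtained from $\bigsqcup H_v$ in two steps. First we glue along the solid tori $S$ of $L_k,L_{k-1},\ldots,L_1$, in this order. At each stage admissibility provides the disc required by Lemma \ref{cancel:lemma}, so we get a 1-handlebody. Then we glue along the 3-balls that remain of the other solid tori $S$, and this adds 1-handles. Therefore $M$ is $N'$ plus 3- and 4-handles.

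It remains to describe $N'$ as a thickening. Following \cite{Tu,CT}, we project each attaching curve generically to $X$ and attach a disc along the projection. The solid torus $V$ lies above a circle with an annular neighbourhood $S^1\times[-1,1]$ in a region of $X$, and $\alpha$ winds $p$ times along this circle. If $p\geq 1$, we push $\alpha$ transversely to the torus $\partial V$ so that its projection becomes
$$t\longmapsto \big(e^{ipt},\tfrac12\cos t\big).$$
This curve has exactly $p-1$ transverse double points. If $p=0$, then $\alpha$ is a fibre and we perturb it so that it projects to a small embedded circle.

In both cases the singular set acquires one new component, with at most $n$ vertices. We obtain a shadow of $M$ with $c^*\leq n$.
\end{proof}

\section{Cutting a 1-handlebody along solid tori}\label{tori:section}

\subsection{Ordering the tori}

\begin{lemma}\label{order:lemma}
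Let $Q$ be standard. Any $k$ disjoint tori in $Q$ can be numbered $T_1,\ldots,T_k$ and equipped with slopes $\alpha_1,\ldots,\alpha_k$ so that the following holds. Let $Q_j$ be obtained by cutting $Q$ along $T_1,\ldots,T_j$ and filling both copies of each $T_i$ along $\alpha_i$. Then every $Q_j$ is standard, and $\alpha_j$ bounds a disc in $Q_{j-1}$ whose interior misses $T_j,\ldots,T_k$.
\end{lemma}

\begin{proof}
It suffices to find $T_1$ and $\alpha_1$, and then to repeat the argument in $Q_1$ with the remaining tori.

The components of $Q$ have free fundamental groups, so no torus is $\pi_1$-injective. Hence the manifold obtained by cutting $Q$ along all the tori has compressible boundary. Let $D$ be a compressing disc, let $T_1$ be the torus containing $\partial D$, and set $\alpha_1=\partial D$.

On the side of $D$, a neighbourhood of $T_1\cup D$ is a punctured solid torus with meridian $\alpha_1$, bounded by $T_1$ and by a sphere. Cut $Q$ along this sphere and cap off with two balls. The result $Q'$ is standard, by uniqueness of prime decompositions. The manifold $Q_1$ is obtained from $Q'$ by replacing one of the two balls with a punctured $S^2\times S^1$, so it is standard too.
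\end{proof}

\begin{lemma}\label{split:lemma}
With the same notation, let $H$ be the 1-handlebody bounded by $Q$. There are disjoint properly embedded solid tori $S_j\subset H$, with boundary $T_j$ and meridian $\alpha_j$, such that cutting $H$ along any subfamily of them gives a 1-handlebody.
\end{lemma}

\begin{proof}
Let $H'$ be the 1-handlebody bounded by $Q_k$. Its boundary contains two filling solid tori $S_j^\pm$ for each $j$. Given $J\subset\{1,\ldots,k\}$, we glue $S_j^+$ to $S_j^-$ for all $j\in J$, in decreasing order of $j$, so as to restore the tori $T_j$.

The disc bounded by $\alpha_j$ in Lemma \ref{order:lemma} lies in $Q_k\setminus\bigcup_{i\geq j}{\rm int}(S_i^\pm)$. So it is still in the boundary when we come to the index $j$, and Lemma \ref{cancel:lemma} applies. Thus we get a 1-handlebody for every $J$.

When $J=\{1,\ldots,k\}$ this 1-handlebody has boundary $Q$, and \cite{LP} identifies it with $H$ relative to $Q$.
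\end{proof}

\subsection{End of the proof of Theorem \ref{main:teo}-(1)}
Let $X$ be a shadow of $M$ with $c^*(X)\leq n$, so that $M=N(X)\cup H$ for a 1-handlebody $H$. Cut $X$ along circles into pieces $Z_v$ with at most $n$ vertices. Correspondingly $N(X)$ is cut along vertical solid tori $V_j$ into the thickenings $N(Z_v)$, with horizontal boundaries $Y_v$.

Apply Lemmas \ref{order:lemma} and \ref{split:lemma} to the tori $T_j=\partial V_j\subset\partial H$. The solid tori $S_j$ cut $H$ into 1-handlebodies $H_v$ bounded by $Y_v(\alpha)$. Hence the lens spaces $V_j\cup S_j$ cut $M$ into the lens blocks
$$N(Z_v)\cup H_v=B(Z_v,\alpha)\in\calL_n.$$
The numbering and the discs of Lemma \ref{order:lemma} show that this assembling is $n$-admissible. \qed

\section{Dehn fillings and finiteness}\label{fillings:section}

The elements of $\calL_n$ come from finitely many marked manifolds. So we fix a marked manifold $(W,Y)$ and let $\alpha$ vary.

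\subsection{Bounded orders}
We use the following consequence of \cite[Theorem 2.5]{Ma}.

\begin{teo}[Martelli]\label{Martelli:teo}
Let $Y_0$ be a compact irreducible 3-manifold with non-empty boundary made of tori. Let $\alpha^j$ be a sequence of systems of slopes converging to a system of slopes $\mu$, with $\alpha_i^j\neq\mu_i$ for all $i,j$. Suppose that no $\mu_i$ bounds a disc, and that no $\mu_i,\mu_{i'}$ with $i\neq i'$ cobound an annulus. Then the fillings $Y_0(\alpha^j)$ include infinitely many distinct manifolds.
\end{teo}

The next proposition implies Theorem \ref{main:teo}-(2).

\begin{prop}
For every marked manifold $(W,Y)$ and every $p$, the manifolds $B(W,Y,\alpha)$ such that each $\alpha_i$ has distance at most $p$ from $\mu_i$ are finitely many up to diffeomorphism.
\end{prop}

\begin{proof}
We argue by induction on the number $r$ of tori in $\partial Y$. The case $r=0$ is obvious. Suppose that a sequence $\alpha^j$ gives pairwise non-diffeomorphic manifolds.

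We first show that no slope $\beta$ on a torus $T_i$ can occur infinitely often. Let $S$ be a solid torus with boundary $T_i$ and meridian $\beta$. Attach $S\times[0,1]$ to $W$ along a collar $T_i\times[0,1]\subset Y$. We get a marked manifold $(W',Y')$ with $r-1$ tori, where $Y'\cong Y(\beta)$. If $\alpha_i=\beta$, then $B(W,Y,\alpha)$ is also of the form $B(W',Y',\alpha')$, because we have only moved a collar of $S$ from $H$ to $W$. By induction there are finitely many such manifolds.

After passing to a subsequence, the slopes on each $T_i$ are therefore pairwise distinct and different from $\mu_i$. They have bounded distance from $\mu_i$, so they converge to $\mu_i$.

Let $Y_0$ be a prime summand of $Y$ with non-empty boundary. It is irreducible. Each $Y_0(\alpha^j)$ is a summand of a standard manifold, hence it is $\#_h(S^2\times S^1)$ with $h\leq b_1(Y_0)$. By Theorem \ref{Martelli:teo}, some $\mu_i$ bounds a disc or cobounds an annulus with a slope $\mu_{i'}$ on another torus. This surface lies in $Y$, and the meridian discs of $V_i$ and $V_{i'}$ complete it to a sphere in $\partial W$.

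Let $\tau\colon Y\to Y$ be the square of the twist along this disc or annulus. It extends to $\partial W$ as two full rotations along the sphere. This extension is isotopic to the identity because $\pi_1({\rm SO}(3))=\Z/2$. Hence $\tau$ extends to a diffeomorphism of the pair $(W,Y)$, and
$$B(W,Y,\tau\alpha)\cong B(W,Y,\alpha).$$
The map $\tau$ preserves $\mu$ and acts on $T_i$ as a double Dehn twist along $\mu_i$. The slopes at distance at most $p$ from $\mu_i$ form finitely many orbits under this action. Replacing each $\alpha^j$ with a suitable $\tau^{m_j}\alpha^j$, we get the same sequence of manifolds, but now some slope on $T_i$ occurs infinitely often. We have seen that this is impossible.
\end{proof}

\subsection{Elimination of the hyperbolic parts}
For a 3-manifold $Y$ bounded by tori, let $v(Y)$ be the total volume of the hyperbolic parts in the geometric decompositions of its prime summands. It is proportional to the simplicial volume, and it vanishes precisely on graph manifolds. We need three standard facts.
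\begin{itemize}
\item The function $v$ is subadditive under gluing along tori, and additive when the tori are incompressible \cite{Th,So}.
\item Its values form a well-ordered set. Indeed they are finite sums of hyperbolic volumes, and these are well-ordered \cite[Chapter 6]{Th}.
\item If $Y_0$ is hyperbolic and $\beta$ is a slope on one cusp, then $v(Y_0(\beta))<v(Y_0)$.
\end{itemize}
We recall why the last fact also holds for exceptional slopes. For large $m$ the orbifold filling along $\beta$ with cone angle $2\pi/m$ is hyperbolic, and its volume is smaller than $v(Y_0)$ by \cite{NZ}. A manifold covering it with degree $d$ maps with degree $d$ onto $Y_0(\beta)$. So $v(Y_0(\beta))$ is at most the volume of the orbifold.

\begin{prop}\label{graph:prop}
For every marked manifold $(W,Y)$ there are finitely many marked manifolds $(W',Y')$ with $v(Y')=0$, such that every $B(W,Y,\alpha)$ is diffeomorphic to some $B(W',Y',\alpha')$.
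\end{prop}

\begin{proof}
We argue by induction on $v(Y)$. Suppose that $v(Y)>0$, and let $Y_0$ be a hyperbolic part. If $Y_0$ is closed, then no filling of $Y$ is standard and there is nothing to prove. Otherwise we realise $Y_0$ as a submanifold of the interior of $Y$. By the hyperbolic Dehn filling theorem \cite{Th}, there is a finite set $\mathcal E$ of slopes on $\partial Y_0$ such that every filling of $Y_0$ avoiding $\mathcal E$ is hyperbolic.

Let $Y(\alpha)=\partial H$ be standard. Apply Lemma \ref{order:lemma} to the tori $\partial Y_0\subset\partial H$. It gives slopes along which $Y_0$ fills to a standard manifold. Hence one of these slopes $\beta$, lying on some torus $T$, belongs to $\mathcal E$. By Lemma \ref{split:lemma} the torus $T$ bounds a solid torus $S\subset H$ with meridian $\beta$, and cutting $H$ along $S$ gives a 1-handlebody.

Move a neighbourhood $S\times[-1,1]$ from $H$ to $W$. This shows that
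$$B(W,Y,\alpha)=B(W_\beta,Y_\beta,\alpha),$$
where $W_\beta$ is $W$ with $S\times[-1,1]$ attached along $T\times[-1,1]$, and $Y_\beta$ is $Y$ cut along $T$ and filled along $\beta$ on both sides.

The marked manifold $(W_\beta,Y_\beta)$ depends only on $\beta\in\mathcal E$, not on $\alpha$. The facts above give
$$v(Y_\beta)\leq v(Y_0(\beta))+v(Y\setminus {\rm int}(Y_0))<v(Y_0)+v(Y\setminus{\rm int}(Y_0))=v(Y).$$
We conclude by applying the induction hypothesis to these finitely many marked manifolds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:teo}-(3)]
By Proposition \ref{graph:prop} and (\ref{three:eqn}), each element of $\calL_n$ has the form $W'\cup K(Y',\mu,\alpha')\cup H$, where $(W',Y')$ belongs to a finite list and $Y'$ is a graph manifold. The 1-handlebody $H$ has as many components as $Y'$, and $b_1(H)\leq b_1(Y')$. So there are finitely many possibilities for $H$. Let $\calF_n$ consist of all these $W'$ and $H$, and apply Theorem \ref{main:teo}-(1).
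\end{proof}

\subsection{Proof of Corollary \ref{finite:cor}}
Suppose that $c^*(M)\leq n$ and that $M$ contains no lens space of order $\geq 2$. By Theorem \ref{main:teo}-(1) and (2), the manifold $M$ is assembled from a finite set of lens blocks bounded by copies of $S^2\times S^1$ and $S^3$.

To remove the 3-spheres, note that $S^3\times[0,1]$ is the union of $\#_2(D^3\times S^1)$ and two copies of $D^4$ drilled along a circle. We attach a drilled $D^4$ to every spherical boundary component of our lens blocks, and we add $\#_2(D^3\times S^1)$ to the list. This gives a finite set of blocks.

The second assertion is Hantzsche's obstruction \cite{Ha}. In the cases listed, a lens space $L\subset M$ of order $\geq 2$ embeds in a 4-manifold $U$ with $H_1(U)=H_2(U)=0$, namely $M$ or its universal cover. Then $L$ separates $U$ into two parts $A$ and $A'$. The Mayer--Vietoris sequence gives
$$H_2(A)=H_2(A')=0,\qquad H_1(L)\cong H_1(A)\oplus H_1(A').$$
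The two summands are the kernels of the maps to $H_1(A')$ and $H_1(A)$. The linking form of $L$ vanishes on each kernel, since the two parts have trivial $H_2$. The summands have coprime orders because $H_1(L)$ is cyclic, so the linking form vanishes identically. This is a contradiction. \qed

\section{Manifolds that need large blocks}\label{seven:section}

We prove here Theorem \ref{no:teo}.

\subsection{A lens block with seven vertices}
Let $\gamma_1,\ldots,\gamma_4$ be straight closed curves in general position in a flat torus $F$, with classes
$$(1,0),\qquad (1,-1),\qquad (0,1),\qquad (1,1).$$
The second and the fourth meet twice and every other pair meets once, so there are 7 crossings. Let $F^\circ$ be $F$ minus an open disc disjoint from the curves. Denote by $t_i$ and $t_\partial$ the Dehn twists of $F^\circ$ along $\gamma_i$ and along the boundary. The following is the classical monodromy relation of the Hesse pencil.

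\begin{lemma}\label{Hesse:lemma}
We have $t_1^3t_2^3t_3^3t_4^3=t_\partial$.
\end{lemma}

\begin{proof}
With a suitable orientation, the twist along $(a,b)$ acts on homology as $\left(\begin{smallmatrix}1-ab&a^2\\-b^2&1+ab\end{smallmatrix}\right)$. So $t_1^3t_2^3$ and $t_3^3t_4^3$ act as
$$\begin{pmatrix}-5&-3\\-3&-2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-2&3\\3&-5\end{pmatrix},$$
which are inverse to each other. The mapping class group of $F^\circ$ is the braid group on three strands, and the kernel of its action on homology is generated by $t_\partial$, see \cite{FM}. The abelianisation sends each $t_i$ to $1$ and $t_\partial$ to $12$. Hence the product is $t_\partial$.
\end{proof}

Let $W$ be the disc bundle over $F$ with Euler number $\pm1$. We choose the sign so that $\partial W$ is the open book with page $F^\circ$ and monodromy $t_\partial^{-1}$. Its binding is a fibre, and its open pages are sections over the complement of a point of $F$.

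Lift the curves $\gamma_i$ to curves $\hat\gamma_i$ lying in four distinct pages, in the cyclic order dictated by Lemma \ref{Hesse:lemma}. Let $Z$ be the union of $F$ and of the four radial annuli joining $\gamma_i$ to $\hat\gamma_i$. This is the usual shadow of a link in a circle bundle \cite{Tu,CT}. It has 7 vertices and thickening $W$, and its vertical solid tori are neighbourhoods of the $\hat\gamma_i$.

Let $\alpha_i$ be the slope $-\frac13$ on $\hat\gamma_i$ with respect to the page framing. It has distance 3 from $\mu_i$, and surgery along it inserts $t_i^3$ in the monodromy. By Lemma \ref{Hesse:lemma} the surgered manifold is the open book with page $F^\circ$ and trivial monodromy, that is $\#_2(S^2\times S^1)$. So we get a lens block
$$R=B(Z,\alpha),$$
bounded by four lens spaces $\Lambda_1,\ldots,\Lambda_4$ of order 3. The handle description in Section \ref{constructive:section} gives
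$$\pi_1(R)=\Z^2/\langle3\gamma_1,\ldots,3\gamma_4\rangle=\Z/3\times\Z/3.$$
The group $\pi_1(\Lambda_i)$ maps isomorphically onto the subgroup generated by $\gamma_i$. These are the \emph{four distinct} subgroups of order 3.

\subsection{The manifolds}
Take $2k$ manifolds $R_j$ indexed by $j\in\Z/2k$, where $R_j$ is $R$ if $j$ is odd and its mirror image if $j$ is even. Glue $R_j$ to $R_{j+1}$ by the identity, along $\Lambda_1$ and $\Lambda_2$ if $j$ is odd, and along $\Lambda_3$ and $\Lambda_4$ if $j$ is even. We call the result $M(k)$.

All the orders are equal to 3, so this assembling is 7-admissible. Proposition \ref{constructive:prop} gives $c^*(M(k))\leq 7$.

The group $\pi=\pi_1(M(k))$ is the fundamental group of a graph of groups with $2k$ vertex groups $\Z/3\times\Z/3$ and $4k$ edge groups $\Z/3$. In particular it surjects onto a free group of rank $2k+1$. Therefore Theorem \ref{no:teo} follows from the next proposition.

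\begin{prop}
Let $M=M(k)\#P$ with $P$ simply connected. If $M$ is cut along disjoint copies of $S^2\times S^1$, then the fundamental group of one of the parts surjects onto $\pi$.
\end{prop}

\begin{proof}
We perform the connected sum inside $R_1$, and we use the theory of groups acting on trees \cite{Se}. Let $\calB$ and $\calT$ be the trees dual to the lifts of the lens spaces and of the copies of $S^2\times S^1$ in the universal cover $\widetilde M$. The group $\pi$ acts on both without inversions. We must show that it fixes a vertex of $\calT$.

The stabiliser $G_u$ of a vertex $u$ of $\calB$ is $\Z/3\times\Z/3$. For each subgroup $C<G_u$ of order 3 there are exactly three edges at $u$ with stabiliser $C$, and $G_u$ permutes them transitively. Every finite subgroup of $\pi$ fixes a vertex of $\calB$, so every non-trivial finite cyclic subgroup has order 3.

The edge stabilisers of $\calT$ are cyclic. Since $G_u$ is finite and not cyclic, it fixes a unique vertex $\psi(u)$ of $\calT$. Sending edges linearly to geodesics, we get an equivariant map $\psi\colon\calB\to\calT$. It suffices to prove that $\psi$ is constant.

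Suppose that some edge $\epsilon$ of $\calB$, with stabiliser $C$, is not collapsed. Let $m$ be the midpoint of an edge in $\psi(\epsilon)$. The stabiliser of $m$ is cyclic and contains $C$, so it equals $C$.

We claim that $\psi^{-1}(m)$ is a single point. If the image of an edge of $\calB$ contains $m$, then its stabiliser fixes $m$ and hence is $C$. So $\psi^{-1}(m)$ lies in the subtree $\calB^C$ fixed by $C$.

At each vertex $u$ of $\calB^C$, the three edges of $\calB^C$ are permuted transitively by $G_u$. Since $\calB^C$ is connected and $\epsilon$ is not collapsed, no edge of $\calB^C$ is collapsed. If the images of two of the three edges started with the same edge of $\calT$, that edge would be fixed by $C$ and by an element of $G_u\setminus C$. It would then be fixed by $G_u$, which is not cyclic. Hence $\psi$ is locally injective on $\calB^C$. A locally injective map between trees is injective, and the claim follows.

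Let $f\colon\widetilde M\to\calB$ and $g\colon\widetilde M\to\calT$ be the equivariant maps that collapse the complementary parts to vertices, and the collars of the hypersurfaces to edges. By the claim, $(\psi f)^{-1}(m)$ is a parallel copy of one lift of a lens space $\Lambda$. On the other hand $g^{-1}(m)$ is one lift of a hypersurface $\Sigma\cong S^2\times S^1$. Both lifts have stabiliser $C$.

The maps $\psi f$ and $g$ are equivariantly homotopic along the geodesics of $\calT$. Make the homotopy equivariantly transverse to the orbit of $m$. The preimage of $m$ is an oriented 4-manifold on which $C$ acts freely. Its quotient by $C$ is a closed subset of $M\times[0,1]$, hence compact. This quotient is a bordism from $\Lambda$ to $\Sigma$ over the classifying space $BC$. Therefore
$$[\Lambda]=\pm[\Sigma]\quad\text{in}\quad H_3(C)=\Z/3.$$
The map $\Lambda\to BC$ is an isomorphism on $\pi_1$, so $[\Lambda]$ is a generator. The map $\Sigma\to BC$ factors up to homotopy through a circle, so $[\Sigma]=0$. This is a contradiction.
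\end{proof}

\section{Simply connected manifolds}\label{SW:section}

We prove here Theorem \ref{SW:teo}.

\subsection{The homology of a lens block}

\begin{lemma}\label{bplus:lemma}
Every $B\in\calL_n$ has $b_2^+(B)\leq n+2$.
\end{lemma}

\begin{proof}
We use rational coefficients. Let $B=B(Z,\alpha)$, let $\gamma_1,\ldots,\gamma_r$ be the components of $\partial Z$, and let $p_1,\ldots,p_r$ be the orders of the corresponding lens spaces. The piece $Z$ collapses onto a graph. By the handle description of $B$, the space $H_2(B)$ is a quotient of the kernel of
$$\Q^r\longrightarrow H_1(Z),\qquad e_i\longmapsto p_i[\gamma_i].$$
If $p_i=0$, then $e_i$ is represented by a sphere in $\partial B$, so it lies in the radical of the intersection form. Discarding these indices we find
$$b_2^+(B)\leq\dim\ker\big(H_1(\partial Z)\to H_1(Z)\big)=\dim H_2(Z,\partial Z).$$

A class in $H_2(Z,\partial Z)$ is a system of weights on the oriented regions that sum to zero along each edge. If $Z$ has no vertices, these systems form a space of dimension at most 2.

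Suppose that $Z$ has $m\geq1$ vertices. Every region is adjacent to a vertex, so a system is determined by its restrictions to the neighbourhoods of the vertices. Near one vertex there are 3 free parameters, and only one remains once the weights along an incident edge are fixed. Proceeding along a maximal tree of the singular set, we get
$$\dim H_2(Z,\partial Z)\leq 3+(m-1)\leq n+2.\qedhere$$
\end{proof}

\subsection{Conclusion of the proof}
We use two vanishing theorems. The Seiberg--Witten invariants of a closed 4-manifold with $b_2^+\geq2$ are all zero in each of the following cases:
\begin{itemize}
\item[(a)] it contains an embedded sphere of self-intersection zero that is non-trivial in rational homology \cite[Lemma 5.1]{FS};
\item[(b)] it splits along a connected 3-manifold of positive scalar curvature into two parts that both have $b_2^+>0$ \cite[Section 3.11]{KM}.
\end{itemize}

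Let $M$ be as in Theorem \ref{SW:teo} and set $n=c^*(M)$. By Theorem \ref{main:teo}-(1), some lens spaces $L_j$ cut $M$ into lens blocks $B_v\in\calL_n$. Each $L_j$ separates, because $M$ is simply connected.

The Mayer--Vietoris map $H_2(M;\Q)\to H_1(L_j;\Q)$ vanishes for every $j$. This is clear if $L_j$ has positive order. If $L_j=S^2\times S^1$, the map is given by the intersection with $S^2\times\{{\rm pt}\}$, and this sphere is rationally null-homologous by (a).

Hence $H_2(M;\Q)$ is spanned by the mutually orthogonal images of the spaces $H_2(B_v;\Q)$, and
$$b_2^+(M)=\sum_v b_2^+(B_v).$$
Any two lens blocks are separated by some $L_j$, which has a metric of positive scalar curvature. By (b), at most one term of the sum is non-zero. Lemma \ref{bplus:lemma} now gives $b_2^+(M)\leq n+2$. \qed

\end{document}
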